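\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title[The integral Steenrod problem for surfaces]{The integral Steenrod problem for surfaces in products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge index theorem characterizes the homology classes of irreducible surfaces in a product of projective lines up to a positive multiple. We determine the ranks in which this multiple can be bounded. If the intersection matrix has rank at most $11$, then twice the class is represented by an irreducible complex surface, apart from a trivial exception. In every larger rank, no multiple works for all classes, and this already happens in $(\PP^1)^{25}$. For four factors, Huh asked which classes are represented without passing to a multiple. We show that almost all classes allowed by the Hodge index theorem are, and that no finite system of polynomial inequalities and congruences describes them exactly.
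\end{abstract}
\maketitle

\section{Introduction}

The degrees of the coordinate projections of an algebraic surface constrain one another. Let $S$ be an irreducible complex surface in $(\PP^1)^4$, and let $p_{ij}$ be the degree of its projection to the product of the $i$-th and $j$-th factors. The six numbers $p_{ij}$ are the coordinates of the homology class of $S$. By the Hodge index theorem,
\begin{equation}\label{eq:triangle}
\sqrt{p_{12}p_{34}},\qquad \sqrt{p_{13}p_{24}},\qquad \sqrt{p_{14}p_{23}}
\end{equation}
are the side lengths of a possibly degenerate triangle. Huang, Huh, Micha{\l}ek, Wang, and Wang proved a converse: every nonzero vector of nonnegative integers with this property is proportional to the class of an irreducible surface \cite[Theorem 1.6]{HHMWW}. The factor of proportionality cannot be dropped. For instance,
\[
(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=(1,1,1,1,1,3)
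\]
is excluded by the B\'ezout inequality $p_{34}\le p_{13}p_{24}+p_{14}p_{23}$, while its double does occur. In \cite[Section 1.3]{HuhVolume}, Huh asks which integer vectors are classes of irreducible surfaces, and records the question as open.

The same question makes sense for any number of factors. We identify a class in $H_4((\PP^1)^n,\ZZ)$ with the symmetric matrix $p=(p_{ij})$ of its degrees against the products of two hyperplane classes. This matrix has zero diagonal, and we call its rank the \emph{rank} of the class. We say that $p$ is \emph{realizable} if it is the class of an irreducible surface, and \emph{Lorentzian} if its entries are nonnegative and it has exactly one positive eigenvalue. Realizable classes are Lorentzian, and every Lorentzian class is proportional to a realizable one \cite[Theorem 1.8]{HHMWW}. A Lorentzian class is \emph{trivial} if it has only two nonzero rows. Such a class is a multiple of the class of a coordinate surface $\PP^1\times\PP^1$, and is realizable only when that multiple is $1$.

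Statements of this kind are algebraic analogues of Thom's solution of the \emph{Steenrod problem}, which says that some multiple of any integral homology class is the image of the fundamental class of a manifold \cite{Thom}. For subvarieties of any dimension in a product of two projective spaces, the analogue was proved in \cite[Theorem 21]{HuhMilnor}, and the integral problem for surfaces in $\PP^2\times\PP^2$ was solved in \cite{HuhPlanes}. In Thom's theorem, the multiple can be chosen to depend only on the dimension of the class. It is natural to ask for a similar bound on the multiple needed to realize a Lorentzian class. We are not aware of an earlier bound, even for $n=4$. Our main result finds the best bound in small rank, and the exact rank at which bounds cease to exist.

\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}[(1)]\itemsep 2pt
\item If $p$ is a nontrivial Lorentzian class of rank at most $11$, then $kp$ is realizable for every integer $k\ge2$.
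\item For every $r\ge12$ and every positive integer $k_0$, there is a Lorentzian class $p$ of rank $r$ in $(\PP^1)^{r+13}$ such that none of $p,2p,\dots,k_0p$ is realizable.
\end{enumerate}
\end{theorem}

The first part places no restriction on the number of factors. In terms of that number, the theorem has the following consequence.

\begin{corollary}\label{cor:factors}
For $n\le11$, twice every nontrivial Lorentzian class in $(\PP^1)^n$ is realizable. For $n\ge25$, the same statement fails with any positive integer in place of $2$.
\end{corollary}

We now return to Huh's question on four factors. By Corollary~\ref{cor:factors}, the triangle condition is sufficient for every nontrivial class whose entries have a common divisor greater than $1$. It is also sufficient whenever the triangle is not too thin.

\begin{theorem}\label{thm:area}
Let $p$ be a Lorentzian class in $(\PP^1)^4$ with $2\le p_{ij}\le P$ for all $i\neq j$, and let $A$ be the area of the triangle with side lengths \eqref{eq:triangle}. If $2A^2\ge P^3$, then $p$ is realizable.
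\end{theorem}

Since $A^2$ is a nonzero form of degree four in the entries of $p$, the proportion of realizable classes among the Lorentzian classes with entries at most $P$ tends to $1$ as $P\to\infty$. One might hope to account for the exceptions by adding a few inequalities of B\'ezout type. This is impossible.

\begin{theorem}\label{thm:infinite}
The set of realizable classes in $(\PP^1)^4$ is not defined by any finite Boolean combination of polynomial inequalities and polynomial congruences with fixed moduli.
\end{theorem}

Theorem~\ref{thm:infinite} is an effect of integrality, since the set of Lorentzian matrices is semialgebraic. For mixed volumes of convex bodies, a failure of semialgebraicity over the real numbers was recently proved by Folkerts \cite{Folkerts}.

\begin{example}
The vector $(1,2,2,2,10,7)$ satisfies the strict triangle inequalities and all six B\'ezout inequalities. It is not realizable, because it violates the inequality with $j=-1$ in Proposition~\ref{prop:slice}. All of its higher multiples are realizable by Theorem~\ref{thm:main}.
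\end{example}

Two questions remain open. We do not give a complete list of the exceptional classes in $(\PP^1)^4$, and we do not know whether one multiple works for all nontrivial Lorentzian classes in $(\PP^1)^n$ when $12\le n\le24$.

\subsection*{Outline of proof of Theorem~\ref{thm:main}}
A Lorentzian class determines an even lattice with $n$ isotropic generators. Both parts of the theorem come from comparing this lattice with Picard lattices of K3 surfaces.

\begin{enumerate}[(1)]\itemsep 2pt
\item After multiplication by $k\ge2$, the lattice has no vectors of square $-2$. In rank at most $11$, it is the Picard lattice of a K3 surface, on which the generators define genus one fibrations. We show that these fibrations together are birational onto their image.
\item For the converse, we take two bases of isotropic vectors in a lattice of rank $12$. Each basis has a small intersection matrix, and the two are far apart. Given a surface representing a bounded multiple, we pass twice to a quotient surface, and arrive at one on which the pencils of both bases have bounded genus.
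\item The canonical class of this surface is bounded on both bases, and is therefore orthogonal to the lattice. The classification of elliptic surfaces then shows that the surface is birational to a K3 surface.
\item On a K3 surface, a primitive hyperbolic sublattice of rank $12$ contains vectors of square $-2$. One more isotropic vector, chosen in advance, then fails to be nef.
\end{enumerate}

The threshold in the last step is the one in Kov\'acs's description of the cone of curves of a K3 surface, which can be round only in Picard number at most $11$ \cite{Kovacs}. The role of steps (2) and (3) is to show that no other surface does better.

Section~\ref{sec:lattices} fixes notation and collects facts on K3 surfaces. In Section~\ref{sec:K3}, we prove a criterion for realizability and deduce Theorem~\ref{thm:main}(1). Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}(2). Theorems~\ref{thm:area} and~\ref{thm:infinite} are proved in Section~\ref{sec:four}.

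\section{Lattices and pencils}\label{sec:lattices}

\subsection{Definitions}
All varieties are complex and irreducible. For a smooth projective surface $S$, we write $N^1(S)$ for the lattice of divisors modulo numerical equivalence. A \emph{pencil} on $S$ is a nonconstant morphism $S\to\PP^1$. Its \emph{class} is the class of a fiber, and its \emph{genus} is the genus of a connected component of a general fiber. A \emph{root} of a lattice $\Lambda$ is a vector of square $-2$, and $\Lambda(k)$ is the same group with the form multiplied by $k$.

To a Lorentzian class $p$ of rank $r$ we attach the lattice
\[
\Lambda_p=\ZZ^n/\ker p .
\]
It is even, has signature $(1,r-1)$, and is generated by the images $F_1,\dots,F_n$ of the standard basis vectors, which satisfy $F_i\cdot F_j=p_{ij}$. Note that $\Lambda_{kp}=\Lambda_p(k)$. A zero row of $p$ corresponds to a coordinate that is constant on any realization. Deleting it affects neither the rank nor realizability, so in Sections~\ref{sec:lattices}--\ref{sec:proof} we assume that $p$ has no zero rows.

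\begin{definition}
A \emph{model of level $k$} for $p$ is a smooth projective surface $S$ with pencils $\varphi_1,\dots,\varphi_n$ whose classes $D_i$ satisfy $D_i\cdot D_j=kp_{ij}$.
\end{definition}

By resolution of singularities, $kp$ is realizable if and only if there is a model of level $k$ whose pencils generate the function field.

\begin{lemma}\label{lem:linear}
For any model of level $k$, the assignment $F_i\mapsto D_i$ defines an isometric embedding $\iota:\Lambda_p(k)\to N^1(S)$.
\end{lemma}

\begin{proof}
If $(c_i)\in\ker p$, then $\sum c_iD_i$ has square zero and is orthogonal to $\sum D_i$, which has positive square. By the Hodge index theorem, $\sum c_iD_i$ is numerically trivial. Thus $\iota$ is well defined. It is injective because $\Lambda_p$ is nondegenerate.
\end{proof}

The next lemma lets us multiply the class of a pencil without losing birationality.

\begin{lemma}\label{lem:raise}
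Let $K=\CC(x_1,\dots,x_n)$, and suppose that $x_1$ is algebraic over $K_0=\CC(x_2,\dots,x_n)$. For every $m\ge1$, there is $\phi\in\CC[t]$ of degree $m$ with $K=K_0(\phi(x_1))$.
\end{lemma}

\begin{proof}
For all but finitely many $c\in\CC$, the polynomial $t^m+ct$ takes distinct values at the conjugates of $x_1$ over $K_0$.
\end{proof}

\subsection{K3 surfaces}
We use the following standard facts.

\begin{enumerate}[(K1)]\itemsep 2pt
\item Every even lattice of signature $(1,r-1)$ with $r\le11$ is the Picard lattice of a projective K3 surface. This follows from \cite[Theorem 1.12.4]{Nikulin} and the surjectivity of the period map; see also \cite[Section 2]{Morrison}.
\item If $S$ is a K3 surface, every primitive sublattice of $H^2(S,\ZZ)$ of signature $(1,11)$ contains a root. Indeed, such a sublattice is the Picard lattice of some projective K3 surface, and a K3 surface of Picard number at least $12$ contains a smooth rational curve; see \cite{Kovacs} and \cite[Chapter 14]{Huybrechts}.
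\item An irreducible curve of negative square on a K3 surface has square $-2$. If $\delta$ is a root of $\Pic(S)$, then $\delta$ or $-\delta$ is effective. A class of positive square that is orthogonal to no root is sent to an ample class by an isometry of $\Pic(S)$ \cite[Chapters 2 and 8]{Huybrechts}.
\item A nonzero nef class of square zero on a K3 surface is a positive integer multiple of the class of a pencil of genus one with connected fibers \cite[Chapter 2]{Huybrechts}.
\item An automorphism of a projective K3 surface that fixes $\Pic(S)$ pointwise and preserves a nonzero holomorphic $2$-form is the identity \cite[Chapter 15]{Huybrechts}.
\end{enumerate}

\section{Realizations by K3 surfaces}\label{sec:K3}

\begin{proposition}\label{prop:criterion}
Let $p$ be a Lorentzian class of rank $r$ with $3\le r\le11$. Suppose that, for each root $\delta$ of $\Lambda_p$, the numbers $\delta\cdot F_1,\dots,\delta\cdot F_n$ are all positive or all negative. Then $p$ is realizable.
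\end{proposition}

\begin{proof}
\emph{Step 1}: We construct the pencils. The class $H=\sum F_i$ has positive square and is orthogonal to no root. By (K1) and (K3), we may identify $\Lambda_p$ with the Picard lattice of a K3 surface $S$ so that $H$ is ample. A $(-2)$-curve has positive intersection with $H$, and hence with every $F_i$. Every other irreducible curve lies in the closure of the positive cone, as do the $F_i$. Thus each $F_i$ is nef. By (K4), we have $F_i=m_iE_i$, where $E_i$ is a general fiber of a genus one pencil $\pi_i$ with connected fibers. No $(-2)$-curve is orthogonal to $F_i$, so all fibers of $\pi_i$ are irreducible.

Since $H$ is ample, the morphism $(\pi_1,\dots,\pi_n)$ is finite. Let $T$ be the normalization of its image, and let $q:S\to T$ be the induced map. The general fiber $E_i'$ of the $i$-th projection $T\to\PP^1$ is a smooth curve in the smooth locus of $T$. It is the image of $E_i$, so it is irreducible of genus $0$ or $1$.

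\emph{Step 2}: We show that $E_i'$ has genus $1$. Suppose that it has genus $0$, and let $D=\sum c_jE_j$ be an integral combination with $D\cdot E_i=0$. The Cartier divisor $\sum c_jE_j'$ has degree zero on the generic fiber of the $i$-th projection, so it is linearly equivalent to a divisor supported in fibers. The same is then true of its pullback $D$. As the fibers of $\pi_i$ are irreducible, $D$ is proportional to $E_i$. Hence $E_i^\perp$ has rank one in $\Pic(S)$, contrary to $r\ge3$.

\emph{Step 3}: We show that $q$ is birational. By the previous step, $E_i\to E_i'$ is \'etale, and so $q$ is \'etale along $E_i$. Every curve on $S$ meets some $E_i$. Therefore $q$ is \'etale over the complement of a finite subset of $T$. The complement of a finite subset of $S$ is simply connected, so $q$ is a Galois cover.

Let $\sigma$ be a deck transformation. It satisfies $\pi_i\circ\sigma=\pi_i$ for every $i$, and hence fixes $\Pic(S)$ pointwise. On a general fiber of $\pi_1$, it is a deck transformation of an \'etale map of genus one curves, which is a translation. Thus $\sigma$ preserves the holomorphic $2$-form, and is the identity by (K5).

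\emph{Step 4}: The pencils $\pi_i$ generate $\CC(S)$. Since $r\ge3$, any $n-1$ of them include two that are algebraically independent. Applying Lemma~\ref{lem:raise} to each index in turn, we replace $\pi_i$ by its composition with a polynomial of degree $m_i$. The resulting pencils have classes $F_i$ and still generate $\CC(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
All squares in $\Lambda_{kp}=\Lambda_p(k)$ are divisible by $2k$, so this lattice has no roots when $k\ge2$. If the rank is at least $3$, Proposition~\ref{prop:criterion} applies to $kp$.

If the rank is $2$, the vectors $F_i$ lie on two isotropic rays, which partition the indices into sets $I$ and $J$. Since $p$ is nontrivial, we may assume that $|I|\ge2$. The $I\times J$ block of $kp$ has rank one, so its entries are $a_ib_j$ for positive integers $a_i$ and $b_j$, where we take $b_j=1$ if $|J|=1$. Applying Lemma~\ref{lem:raise} to the diagonal curves, we find irreducible curves of multidegree $(a_i)$ in $(\PP^1)^I$ and of multidegree $(b_j)$ in $(\PP^1)^J$. Their product has class $kp$.
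\end{proof}

\section{Proof of Theorem~\ref{thm:main}(2)}\label{sec:proof}

Fix a positive integer $k_0$. We construct a Lorentzian class that has no model of level at most $k_0$. This is stronger than the assertion of the theorem, since the pencils of a model need not generate the function field.

\subsection{The class}
Let $\Lambda=\ZZ\oplus\ZZ\oplus\ZZ^{10}$, with the even form of signature $(1,11)$ given by
\[
(a,b,u)\cdot(a',b',u')=ab'+a'b-2\langle u,u'\rangle .
\]
For $x\in\RR^{10}$, consider the isotropic vectors
\[
e=(1,0,0)\ \ \text{and}\ \ f_x=(|x|^2,1,x).
\]
They satisfy $e\cdot f_x=1$ and $f_x\cdot f_y=|x-y|^2$. If $u_1,\dots,u_{10}$ is the standard basis of $\ZZ^{10}$, then
\[
\mathcal B=\{e,f_0,f_{u_1},\dots,f_{u_{10}}\}
\]
is a basis of $\Lambda$. The product of any two of its members is at most $2$, and each member has product $1$ with some other member.

For a positive integer $t$, to be chosen later, set $v=(t,t^2,\dots,t^{10})$. The maps
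\[
\tau(a,b,u)=\big(a+2\langle u,v\rangle+b|v|^2,\ b,\ u+bv\big)\ \ \text{and}\ \ s(a,b,u)=(b,a,u)
\]
are isometries of $\Lambda$ that preserve the positive cone. The composition $g=\tau s\tau$ satisfies
\begin{equation}\label{eq:g}
ge=f_v\ \ \text{and}\ \ e\cdot gf_0=|v|^2 .
\end{equation}
The next lemma expresses the sense in which $g\mathcal B$ is far from $\mathcal B$.

\begin{lemma}\label{lem:far}
Let $N$ be a positive integer, and let $t$ be sufficiently large in terms of $N$. Let $\kappa:\Lambda\to\ZZ$ be a linear map with $|\kappa|\le N$ on $\mathcal B$.
\begin{enumerate}[(1)]\itemsep 2pt
\item If $|\kappa(f_v)|\le N$, then $\kappa$ vanishes on $e^\perp$.
\item If $|\kappa|\le N$ on $g\mathcal B$, then $\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many such $\kappa$, independently of $t$. Write $\kappa(a,b,u)=\alpha a+\beta b+\langle\gamma,u\rangle$. Then
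\[
\kappa(f_v)=\alpha(t^2+t^4+\dots+t^{20})+\beta+\gamma_1t+\dots+\gamma_{10}t^{10}
\]
is a nonconstant polynomial in $t$ unless $\alpha$ and $\gamma$ vanish. This proves the first assertion. In the second case, \eqref{eq:g} gives in addition $|\beta|\,|v|^2\le N$, so $\beta=0$.
\end{proof}

We need one more vector. An \emph{overlattice} of $\Lambda(k)$ will mean an even lattice that contains $\Lambda(k)$ with finite index. We regard it as a subgroup of $\Lambda_\QQ$.

\begin{lemma}\label{lem:roots}
There is $x\in\QQ^{10}$ with the following property. For every $k\le k_0^4$, every overlattice of $\Lambda(k)$ that contains a root contains a root $\delta$ with
\[
\delta\cdot e>0>\delta\cdot f_x .
\]
\end{lemma}

\begin{proof}
Fix such an overlattice $\Lambda'$, and write $(y,y')=k\,y\cdot y'$ for its form. Let $\Omega\subseteq\RR^{10}$ be the open set of $x$ for which $\Lambda'$ has a root satisfying the displayed inequalities. Only finitely many pairs $(k,\Lambda')$ occur, so it suffices to show that $\Omega$ is dense. If $\delta=(a,b,u)$ is a root with $b>0$, then
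\[
\delta\cdot e=b>0\ \ \text{and}\ \ \delta\cdot f_{u/b}=\frac{\delta\cdot\delta}{2b}<0,
\]
and hence $u/b\in\Omega$.

Choose a root $\delta$ of $\Lambda'$. The points $x\in\QQ^{10}$ with $\delta\cdot f_x\neq0$ are dense. Given such a point, choose a positive multiple $z\in\Lambda$ of $f_x$ and a vector $w\in\Lambda$ with $(w,z)=0$ and $(w,w)<0$. After changing the sign of $\delta$, we may assume that $(\delta,z)>0$. For each integer $m$, the image of $\delta$ under an Eichler transvection,
\[
\delta_m=\delta+m(\delta,z)\,w-m(\delta,w)\,z-\tfrac12m^2(w,w)(\delta,z)\,z ,
\]
is again a root of $\Lambda'$. As $m\to\infty$, the vector $\delta_m/m^2$ tends to a positive multiple of $f_x$. Writing $\delta_m=(a_m,b_m,u_m)$, we see that $b_m>0$ for large $m$ and that $u_m/b_m\to x$. Thus $x$ lies in the closure of $\Omega$.
\end{proof}

Let $G\in\Lambda$ be a positive multiple of $f_x$, with $x$ as in Lemma~\ref{lem:roots}. We define $p$ to be the intersection matrix of the $25$ vectors
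\[
\mathcal B,\qquad g\mathcal B,\qquad G .
\]
They are isotropic, lie in the closure of the positive cone, and generate $\Lambda$. Therefore $p$ is a Lorentzian class of rank $12$ with $\Lambda_p=\Lambda$. We index the pencils of a model by these vectors.

\subsection{Descent of pencils}
The pencils of a model of bounded level can have large genus. We remove the excess by passing to a quotient.

\begin{proposition}\label{prop:descent}
Let $\mathcal A$ be $\mathcal B$ or $g\mathcal B$, and let $(S,\varphi)$ be a model of level $k$ for $p$. There is a model $(T,\psi)$ of level at most $k^2$ with the following properties.
\begin{enumerate}[(1)]\itemsep 2pt
\item For each of the $25$ vectors $F$, the genus of $\psi_F$ is at most that of $\varphi_F$.
\item For $F\in\mathcal A$, the genus of $\psi_F$ is at most $(22k)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a resolution of the image of $S$ in $(\PP^1)^{\mathcal A}$. After blowing up $S$, we have a generically finite morphism $q:S\to T$. Two members of $\mathcal A$ have product $1$, so the degree $d$ of $q$ is at most $k$. Since $\mathcal A$ is a basis of $\Lambda$, the classes of the coordinate pencils on $T$ define a linear map $\iota_0:\Lambda\to N^1(T)$, and $q^*\iota_0$ is the map $\iota$ of Lemma~\ref{lem:linear}. Consequently,
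\[
q_*\iota F=d\,\iota_0F\ \ \text{and}\ \ (d\,\iota_0F)\cdot(d\,\iota_0F')=dk\,F\cdot F'\ \ \text{for all $F,F'\in\Lambda$}.
\]

Let $F$ be one of the $25$ vectors. The pushforwards of two general fibers of $\varphi_F$ are linearly equivalent nonzero effective divisors on $T$ with no common component. Their intersection number is zero, so they are disjoint, and they define a pencil $\psi_F$ of class $d\,\iota_0F$. These pencils form a model of level $dk\le k^2$.

Since $\iota F\cdot q^*\iota_0F=0$, each component of a general fiber of $\varphi_F$ maps onto a component of a fiber of $\psi_F$. These images cover a dense subset of $T$, which proves (1). For $F\in\mathcal A$, the pencil $\psi_F$ and the corresponding coordinate pencil on $T$ have proportional classes, and hence the same fiber components. A general such component maps birationally onto a curve in $(\PP^1)^{\mathcal A}$ of degree at most $11\cdot2k$ in the Segre embedding. The geometric genus of a projective curve is at most the square of its degree, which proves (2).
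\end{proof}

\subsection{Reduction to a K3 surface}
Set $\gamma=(22k_0^2)^2$ and $N=2\gamma k_0^4$, and choose $t$ as in Lemma~\ref{lem:far}. Note that $N$ does not depend on $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $p$ has a model of level at most $k_0$. Apply Proposition~\ref{prop:descent} first with $g\mathcal B$ and then with $\mathcal B$. We obtain a model $(T,\psi)$ of level $k\le k_0^4$ in which every pencil indexed by $\mathcal B\cup g\mathcal B$ has genus at most $\gamma$. Let $\iota:\Lambda(k)\to N^1(T)$ be the associated embedding.

\emph{Step 1}: We show that $K_T$ is orthogonal to $\iota\Lambda$. Let $F\in\mathcal B\cup g\mathcal B$, and choose $F'\in\Lambda$ with $F\cdot F'=1$. The components of a general fiber of $\psi_F$ are numerically equivalent, so their number divides $\iota F\cdot\iota F'=k$. By adjunction,
\[
|K_T\cdot\iota F|\le2\gamma k\le N .
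\]
The claim follows from Lemma~\ref{lem:far}(2).

In particular, $\psi_e$ has genus one. Let $T\to B$ be its Stein factorization, and let $\pi:T\to T_0$ be the contraction to the relatively minimal elliptic surface over $B$.

\emph{Step 2}: We show that $T_0$ has Picard number at least $12$. Let $C$ be any component of any fiber of $\psi_e$. For $F\in\mathcal B\cup\{f_v\}$, the class $\iota F$ is nef, and so
\[
0\le C\cdot\iota F\le\iota e\cdot\iota F\le k\le N .
\]
By Lemma~\ref{lem:far}(1), the curve $C$ is orthogonal to $\iota(e^\perp)$. This applies to every curve contracted by $\pi$, so $\iota(e^\perp)$ is pulled back from $T_0$. It has rank $11$ and is orthogonal to the fiber class. Since an ample class on $T_0$ is not orthogonal to the fiber class, the claim follows.

\emph{Step 3}: We show that $T_0$ is a K3 surface. We use the basic theory of elliptic surfaces \cite[Chapter V]{BHPV}. Write $b$ for the genus of $B$, $\chi\ge0$ for the holomorphic Euler characteristic of $T_0$, and $m_i$ for the multiplicities of the multiple fibers. If $\Phi$ is a general fiber of $T\to B$, the canonical bundle formula gives
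\[
K_T\equiv\mu\Phi+R,\qquad\mu=2b-2+\chi+\sum_i\Big(1-\frac1{m_i}\Big),
\]
where $R$ is an effective divisor whose support is the exceptional locus of $\pi$. The class $\iota f_0$ is nef, is orthogonal to $K_T$, and has positive intersection with $\Phi$. Hence $\mu\le0$.

By Noether's formula, $h^{1,1}(T_0)=10\chi+2h^{1,0}(T_0)$. Here $h^{1,0}(T_0)=b$ if $\chi>0$, and $h^{1,0}(T_0)\le b+1$ if $\chi=0$. If $\chi=0$, then $b\le1$ and $h^{1,1}(T_0)\le4$. If $\chi=1$, then $b=0$ and $h^{1,1}(T_0)=10$. Both cases contradict Step 2. Therefore $\chi=2$, $b=0$, and there are no multiple fibers. Thus $T_0$ is a K3 surface.

\emph{Step 4}: Now $K_T\equiv R$. The nef classes $\iota F$ with $F\in\mathcal B$ are orthogonal to $R$, and hence to each of its components. It follows that $\iota$ factors through $\Pic(T_0)$, and the classes $\iota e$ and $\iota G$ are nef on $T_0$. The saturation of $\iota\Lambda$ in $\Pic(T_0)$ is an overlattice of $\Lambda(k)$, and it contains a root by (K2). By the choice of $G$, it contains a root $\delta$ with
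\[
\delta\cdot\iota e>0>\delta\cdot\iota G .
\]
Neither $\delta$ nor $-\delta$ can then be effective, contrary to (K3). This proves the theorem for $r=12$.

For $r>12$, replace $\ZZ^{10}$ by $\ZZ^{r-2}$ in the definition of $\Lambda$, and append $f_{u_{11}},\dots,f_{u_{r-2}}$ to the $25$ vectors above. The resulting class has rank $r$ and $r+13$ rows. Any model for it yields a model for $p$ of the same level by forgetting the new pencils.
\end{proof}

Corollary~\ref{cor:factors} follows by appending zero rows to $p$.

\begin{remark}
The classes constructed here have realizable multiples by \cite[Theorem 1.8]{HHMWW}. The obstruction therefore cannot be expressed by homogeneous inequalities between intersection numbers.
\end{remark}

\section{Surfaces in a product of four lines}\label{sec:four}

\subsection{Triangles of large area}
We deduce Theorem~\ref{thm:area} from the criterion of Section~\ref{sec:K3}.

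\begin{proof}[Proof of Theorem~\ref{thm:area}]
By Heron's formula, $\det p=-16A^2$, so $p$ has rank $4$. Suppose that a root $\delta=\sum c_mF_m$ violates the hypothesis of Proposition~\ref{prop:criterion}. Then there are distinct indices $i,j$ with $\delta\cdot F_i\ge0\ge\delta\cdot F_j$. Let $\delta'$ be the projection of $\delta$ to the orthogonal complement of $F_i$ and $F_j$. We have
\[
-2=\delta\cdot\delta=\frac{2(\delta\cdot F_i)(\delta\cdot F_j)}{p_{ij}}+\delta'\cdot\delta'\le\delta'\cdot\delta' .
\]
Let $k,l$ be the other two indices, and let $-M$ be the Gram matrix of the projections of $F_k$ and $F_l$. The matrix $M$ is positive definite, with
\[
\det M=\frac{16A^2}{p_{ij}^2}\ \ \text{and}\ \ \tr M=\frac{2p_{ik}p_{jk}+2p_{il}p_{jl}}{p_{ij}}\le\frac{4P^2}{p_{ij}} .
\]
Its smaller eigenvalue is strictly greater than $\det M/\tr M\ge4A^2/P^3\ge2$. It follows that $c_k=c_l=0$. Then $-2=2c_ic_jp_{ij}$, which contradicts $p_{ij}\ge2$.
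\end{proof}

\subsection{Infinitely many obstructions}
We restrict attention to classes of the form
\[
(p_{12},p_{13},p_{23})=(1,2,2),\qquad(p_{14},p_{24},p_{34})=(a,b,c).
\]
A surface with such a class is rational and carries two birational involutions. Their composition is a QRT map \cite{Duistermaat}, and we use its iterates to transport the B\'ezout inequality. Infinite dihedral symmetries of this kind produce infinite staircases in the nef cones of blow-ups of $\PP^1\times\PP^1$; see \cite{DionneRoth}. For $j\in\ZZ$, set
\[
\ell_j(a,b,c)=2(a+b)+4j(b-a)+(2j^2-1)c .
\]
The condition $\ell_0\ge0$ is the B\'ezout inequality.

\begin{proposition}\label{prop:slice}
Suppose that $c>0$. If the class above is realizable, then $\ell_j(a,b,c)\ge0$ for every $j\in\ZZ$. The converse holds when $a,b,c$ are divisible by $8$.
\end{proposition}

\begin{proof}
Suppose that the class is realizable. Let $K$ be the function field of a realization, and denote the four coordinates by $x_0,x_1,z,w$. For a nonconstant $f\in K$, write $D_f$ for its class on a smooth model of $K$ on which all the functions under consideration are pencils.

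Call a pair $(x,y)$ \emph{adapted} if $K=\CC(x,y)$ and $z=P(x,y)/Q(x,y)$ has degree exactly $2$ in each variable. The pair $(x_0,x_1)$ is adapted. For an adapted pair, $P$ and $Q$ are sections of $2D_x+2D_y$, so
\begin{equation}\label{eq:bezout}
2D_x+2D_y-D_z\ \ \text{is effective}.
\end{equation}
Let $x'$ be the conjugate of $x$ in the quadratic extension $K/\CC(y,z)$. Then $(y,x')$ is adapted as well. The elements $x$ and $x'$ are the roots of the quadratic polynomial $P(X,y)-zQ(X,y)$, whose three coefficients are sections of $2D_y+D_z$. These coefficients are proportional to $1,\,-x-x',\,xx'$, which are sections of $D_x+D_{x'}$ without common zeros. Hence
\begin{equation}\label{eq:vieta}
2D_y+D_z-D_x-D_{x'}\ \ \text{is effective}.
\end{equation}

Repeating this construction in both directions, we obtain functions $x_j$ for $j\in\ZZ$ such that each pair $(x_j,x_{j+1})$ is adapted. Put $d_j=D_{x_j}\cdot D_w$, so that $d_0=a$ and $d_1=b$. Intersecting \eqref{eq:bezout} and \eqref{eq:vieta} with the nef class $D_w$ gives
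\[
c\le2(d_j+d_{j+1})\ \ \text{and}\ \ d_{j-1}-2d_j+d_{j+1}\le c .
\]
Let $q_j=a+(b-a)j+c\,j(j-1)/2$. The sequence $q_j-d_j$ is convex and vanishes at $0$ and $1$, so it is nonnegative. Therefore $\ell_j(a,b,c)=2(q_j+q_{j+1})-c\ge0$.

For the converse, let $S$ be a general surface of tridegree $(2,2,1)$ in $(\PP^1)^3$, with coordinate classes $D_1,D_2,D_3$. The projections that forget the first or the second coordinate are finite double covers, because the three coefficients of the corresponding quadratic equation have no common zero. Their involutions act by
\[
D_1\mapsto-D_1+2D_2+D_3\ \ \text{and}\ \ D_2\mapsto-D_2+2D_1+D_3 ,
\]
each fixing the other two classes. They permute the classes
\[
C_m=(1-m)D_1+mD_2+\tfrac12m(m-1)D_3
\]
by $m\mapsto2-m$ and $m\mapsto-m$. Since $C_0=D_1$ and $C_1=D_2$, every $C_m$ is base-point free.

Record a class by its intersection numbers with $D_1,D_2,D_3$. Then
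\begin{equation}\label{eq:vertices}
\begin{aligned}
C_m&=\big(m^2,(m-1)^2,2\big), &\ell_j(C_m)&=4(m-j)(m-j-1),\\
D_3&=(2,2,0), &\ell_j(D_3)&=8 .
\end{aligned}
\end{equation}
The intersection matrix of $D_1,D_2,D_3$ has determinant $8$, so $(a,b,c)\in8\ZZ^3$ corresponds to an integral combination $D$ of these classes. Choose $j$ with $2j-1\le2(a-b)/c\le2j+1$. The classes $C_j,C_{j+1},D_3$ generate the same lattice as $D_1,D_2,D_3$, and thus
\[
D=\alpha C_j+\beta C_{j+1}+\gamma D_3\ \ \text{with $\alpha,\beta,\gamma\in\ZZ$}.
\]
By \eqref{eq:vertices} and the choice of $j$, we have $\alpha,\beta\ge0$ and $\gamma=\ell_j(a,b,c)/8\ge0$. Hence $D$ is nonzero and base-point free. Two general members of $|D|$ define a rational function on $S$, and the closure of its graph in $(\PP^1)^4$ has the required class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\mathcal C\subseteq\RR^3$ be the cone defined by $c>0$ and $\ell_j\ge0$ for all $j$, and let $\Pi$ be its intersection with the plane $c=2$. By \eqref{eq:vertices}, $\Pi$ is a closed convex region whose extreme points are the points $C_m$. They form an infinite discrete set, so $\Pi$ is not semialgebraic.

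Suppose that the realizable classes admit a finite description as in the statement, and let $N$ be a common multiple of $8$ and of all the moduli. Each congruence has a constant truth value on the classes above with $(a,b,c)\in N\ZZ^3$. By Proposition~\ref{prop:slice}, there is then a semialgebraic set $Z\subseteq\{c>0\}$ with
\[
Z\cap N\ZZ^3=\mathcal C\cap N\ZZ^3 .
\]
Let $Z_\infty$ be the semialgebraic set of points $y$ in the plane $c=2$ such that $\lambda y\in Z$ for all large real $\lambda$. Every ray is eventually contained in $Z$ or eventually disjoint from it. Hence $Z_\infty$ and $\Pi$ have the same rational points. Since the boundary of a semialgebraic set is nowhere dense, $\Pi$ is the closure of the interior of $Z_\infty$ in the plane. Thus $\Pi$ is semialgebraic, a contradiction.
\end{proof}

\end{document}
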